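\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Occupation time fluctuations of critical branching systems:\\ necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all critical branching laws for which the occupation time of a branching system of symmetric $\alpha$-stable particles in $\R^d$, $d>\alpha$, has a fluctuation limit. The system starts from a Poisson field, from equilibrium, or from any deterministic configuration with an asymptotic density. For $\alpha<d<2\alpha$, sub-fractional and fractional Brownian motions arise exactly when the branching law is attracted to the normal law. In all dimensions the convergence is functional, with no additional moment assumption. A general random initial state contributes only an independent linear term.
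\end{abstract}

AMS subject classification: primary 60F17, 60J80, secondary 60G22, 60G52

Key words: Occupation time fluctuations; Branching particle systems; Regular variation; Sub-fractional Brownian motion; Equilibrium distribution; $M_1$ topology.

\section{Introduction}

We study particles in $\R^d$ which move independently according to the symmetric $\alpha$-stable L\'evy process and branch critically at rate $V>0$. Mi\l{}o\'s \cite{M1}, extending \cite{BGT2}, treated branching laws of finite variance for $\alpha<d<2\alpha$. He proved that the occupation time fluctuations converge to sub-fractional Brownian motion if the system starts from a Poisson field, and to fractional Brownian motion if it starts from equilibrium. His paper points to two further problems: laws attracted to a stable law, and general initial distributions.

Here the branching law is only assumed to be critical, and every dimension $d>\alpha$ is allowed. We find necessary and sufficient conditions for a limit to exist. We also replace the Poisson field by an arbitrary configuration having a density.

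\subsection{Branching law}

Let $\xi$ be the number of offspring and $F$ its generating function. We assume $\E\xi=1$ and $\Pp(\xi=1)<1$, and write $M=F''(1)\in(0,\infty]$. Put
\[
G(v)=V\big(F(1-v)-1+v\big),\qquad 0\le v\le1,
\]
and continue $G$ beyond $1$ along its tangent. Let
\[
\gamma=\frac d\alpha>1,\qquad q_0=1+\frac\alpha d,\qquad q_1=\frac d{d-\alpha},
\]
so that $q_0<\min(q_1,2)$, and define
\begin{equation}\label{J}
J(v)=\int_1^\infty l^\gamma G(vl^{-\gamma})\,dl=\frac{v^{q_0}}\gamma\int_0^vG(u)u^{-1-q_0}\,du.
\end{equation}
We write $G\in RV_q$ if $G(\theta v)/G(v)\to\theta^q$ as $v\downarrow0$ for all $\theta>0$.

Our conditions are stated in terms of $G$ and $J$, but they translate into conditions on $\xi$. Since $(1-v)^k-1+kv\asymp\min(kv,k^2v^2)$ for $k\ge2$,
\[
G(v)=o(v^{q_0})\iff\Pp(\xi>x)=o(x^{-q_0}),\qquad J<\infty\iff\E\xi^{q_0}<\infty.
\]
For $1<q\le2$, $G\in RV_q$ means that $\xi$ is in the domain of attraction of a $q$-stable law, which is normal if $q=2$ \cite[Theorems 8.1.6 and 8.3.1]{RV}.

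\subsection{Initial distributions}

Let $\lambda$ be Lebesgue measure. A locally finite point measure $\mu$ has \emph{density one} if $R^{-d}\mu(R\,\cdot)\to\lambda$ vaguely as $R\to\infty$. Lattices of covolume one have this property. By the ergodic theorem, so does almost every realization of an ergodic stationary point process of intensity one.

Let $N_t$ be the empirical measure at time $t$, and $N^x_t$ that of the system started from one particle at $x$. For integrable $g\ge0$ put $v^g_l(x)=1-\E e^{-\ip{N^x_l}g}$. For the Poisson system with intensity $\lambda$ we have $\E e^{-\ip{N_l}g}=e^{-\ip\lambda{v^g_l}}$, and
\[
\ip\lambda{v^g_l}=\ip\lambda{1-e^{-g}}-\int_0^l\ip\lambda{G(v_s^g)}\,ds
\]
is nonincreasing in $l$. Hence $N_l$ converges in law to the \emph{equilibrium} $N_{eq}$ (cf.\ \cite{GW}), and
\begin{equation}\label{eq}
\E e^{-\ip{N_{eq}}g}=\exp\Big\{-\lim_{l\to\infty}\ip\lambda{v_l^g}\Big\}.
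\end{equation}
This extends from continuous compactly supported $g$ to integrable $g$, because both sides are Lipschitz in $g\in L^1$.

In equilibrium we assume $J<\infty$, which is the usual integral test for persistence (cf.\ \cite{FV}). Then $N_{eq}$ has intensity $\lambda$. Indeed, for bounded integrable $g$ and $\theta\downarrow0$,
\[
\int_0^\infty\ip\lambda{G(v_s^{\theta g})}\,ds\le\theta\|g\|_1\int_0^\infty G'\big(C\theta(1+s)^{-\gamma}\big)\,ds=o(\theta).
\]

\subsection{General concepts and notation}

The object of study is the $\mathcal S'(\R^d)$-valued process
\begin{equation}\label{X}
X_T(t)=\frac1{F_T}\int_0^{Tt}(N_s-\E N_s)\,ds,\qquad t\ge0.
\end{equation}
We say that the system \emph{has a fluctuation limit} if, for some deterministic norming $F_T=o(T)$, the finite-dimensional distributions of $X_T$ converge as $T\to\infty$ to a limit which is not identically zero. The requirement $F_T=o(T)$ says that $X_T$ describes fluctuations around a law of large numbers.

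Let $p_t$ and $\T_t$ be the density and the semigroup of the motion. Put $u_t=\int_0^tp_r\,dr$, with $u_t=0$ for $t\le0$. Then $u_\infty(x)=\kappa|x|^{\alpha-d}$ for a constant $\kappa>0$. We write $U_t\varphi=u_t*\varphi$, $U=U_\infty$, and $B_R$ for the ball of radius $R$ centered at $0$.

Given a norming, let $\eps_T=T^{1-\gamma}/F_T$ and
\begin{align*}
a_T(\theta)&=T\,G(\theta/F_T),&
b_T(\theta)&=T\int_{1<|x|<T^{1/\alpha}}G\big(\theta|x|^{\alpha-d}/F_T\big)\,dx,\\
c_T(\theta)&=T^{1+\gamma}G(\theta\eps_T),&
j_T(\theta)&=T^{1+\gamma}J(\theta\eps_T).
\end{align*}
The functions $a_T$, $b_T$, $c_T$ measure the effect of branching at distance of order $1$, between $1$ and $T^{1/\alpha}$, and of order $T^{1/\alpha}$. The function $j_T$ measures the effect of the past.

For $1<q\le2$ let $W_q$ be the independently scattered $q$-stable random measure on $\R\times\R^d$ with $\E\exp\{-\int g\,dW_q\}=\exp\{\iint g^q\}$ for $g\ge0$. Let $S_q$ be the L\'evy process with $\E e^{-\theta S_q(t)}=e^{t\theta^q}$, $\theta\ge0$. With $k_t(s,x)=u_{t-s}(x)-u_{-s}(x)$, define for $q<q_1$
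\[
\zeta_q(t)=\int_{[0,\infty)\times\R^d}k_t\,dW_q\quad(q\ge q_0),\qquad
\bar\zeta_q(t)=\int_{\R\times\R^d}k_t\,dW_q\quad(q>q_0).
\]
These are the processes of \cite{BGT4,M3}, and they are continuous (Fact \ref{cont}). For $q=2$ and $h=3-\gamma$, their covariances are multiples of
\[
s^h+t^h-\tfrac12\big[(s+t)^h+|s-t|^h\big]\qquad\text{and}\qquad\tfrac12\big(s^h+t^h-|s-t|^h\big).
\]
So $\zeta_2$ is a sub-fractional and $\bar\zeta_2$ a fractional Brownian motion.

\subsection{Laplace method}

As in \cite{BGT2,M1}, we start from the nonlinear equation for the Laplace functional. We linearize it for an arbitrary branching law and describe all subsequential limits. The L\'evy measure of a limit determines the rescaled branching law, and this gives necessity. For tightness we use only an exponential bound on downward increments, which needs no moments of $\xi$.

\section{Convergence theorems}

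Each of the following conditions comes with its own norming.
\begin{itemize}
\item[(I)] $G\in RV_q$ with $q_0\le q<q_1$. The norming is given by $c_T(1)=1$.
\item[(C)] For the norming given by $b_T(1)=1$ we have $a_T(1)+c_T(1)\to0$.
\item[(L)] $G\in RV_q$ with $q>q_1$. The norming is given by $a_T(1)=1$.
\item[(P)] $J\in RV_{q_0}$. The norming is given by $j_T(1)=1$.
\end{itemize}
The first three correspond to intermediate, critical and large dimensions. In the last one the remote past dominates. The index $q$ is always at most $2$, and (C) forces $q_1\le2$.

\begin{thm}\label{T1}
Let $d>\alpha$. Let $N_0$ be the Poisson field with intensity $\lambda$, or any deterministic configuration of density one. The system has a fluctuation limit if and only if $G(v)=o(v^{q_0})$ and one of (I), (C), (L) holds. With the corresponding norming the limit is:
\begin{itemize}
\item[(I)] $X=\lambda\zeta_q$;
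\item[(C)] $X=\kappa\lambda S_{q_1}$;
\item[(L)] $\ip{X(t)}\varphi=\int_{[0,t]\times\R^d}U\varphi\,dW_q+\ip{\Gamma(t)}\varphi$. Here $\Gamma$ is an independent Wiener process with $\E\ip{\Gamma(t)}\varphi^2=4t\ip\varphi{U\varphi}/(VM)$, and $\Gamma=0$ if $M=\infty$.
\end{itemize}
Let $\tau>0$. In case (I), and whenever $X$ is Gaussian, $X_T\Rightarrow X$ in $C([0,\tau],\mathcal S'(\R^d))$. In the remaining cases $\ip{X_T}\varphi\Rightarrow\ip X\varphi$ in $D([0,\tau],\R)$ with the $M_1$ topology, for every nonnegative $\varphi\in\mathcal S(\R^d)$.
\end{thm}

\begin{thm}\label{T2}
Let $d>\alpha$, $J<\infty$ and $N_0=N_{eq}$. The system has a fluctuation limit if and only if one of the following holds: (I) with $q>q_0$, (C), (L), (P). The limit is $\lambda\bar\zeta_q$ in case (I). It is as in Theorem \ref{T1} in cases (C) and (L). In case (P) it is
\[
X(t)=\|p_1\|_{q_0}\,S_{q_0}(1)\,t\lambda.
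\]
The modes of convergence are those of Theorem \ref{T1}, with convergence in $C([0,\tau],\mathcal S'(\R^d))$ in case (P).
\end{thm}

For a general random initial state $\nu$ we center \eqref{X} at $\lambda$. This equals $\E N_s$ when $\nu$ is stationary with intensity one. Put
\[
Y_T(t)=\frac1{F_T}\int_0^{Tt}(\nu\T_s-\lambda)\,ds.
\]

\begin{thm}\label{T3}
Let the branching law satisfy the condition of Theorem \ref{T1}, and let $F_T$ and $X$ be as there.
\begin{itemize}
\item[(a)] Let $N_0=\nu$ be any random point measure which almost surely has density one. The finite-dimensional distributions of $X_T$ converge if and only if those of $Y_T$ converge, to $Y$ say. The limit is then $X+Y$, with $X$ and $Y$ independent. If $X$ is continuous, the same holds for convergence in $C([0,\tau],\mathcal S'(\R^d))$.
\item[(b)] Let $\nu$ be stationary with intensity one, and suppose that
\begin{equation}\label{disc}
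\E|\nu(B_R)-\lambda(B_R)|=o(R^{d-\alpha}F_{R^\alpha}),\qquad R\to\infty.
\end{equation}
Then $X_T$ converges to $X$ in the same modes as in Theorem \ref{T1}.
\end{itemize}
\end{thm}

\begin{rem}
Let $\alpha<d<2\alpha$. Then $q_1>2$, so (C) and (L) cannot occur. The Poisson system has a fluctuation limit if and only if $\xi$ is in the domain of attraction of a stable law and $\Pp(\xi>x)=o(x^{-1-\alpha/d})$. Sub-fractional Brownian motion, and in equilibrium fractional Brownian motion, appear if and only if $\xi$ is attracted to the normal law.

If $M<\infty$, then $F_T^2\sim\frac12VMT^{3-\gamma}$, and we recover both theorems of \cite{M1}. In this case the right side of \eqref{disc} is $o(R^{(d+\alpha)/2})$. One cannot replace $o$ by $O$: the equilibrium has a different limit, and
\[
\operatorname{Var}N_{eq}(B_R)=\lambda(B_R)+\tfrac12VM\ip{\one_{B_R}}{U\one_{B_R}}=O(R^{d+\alpha}).
\]
\end{rem}

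\begin{rem}
Condition (C) holds if $G\in RV_{q_1}$, by \eqref{blim} below. Both (C) and (P) also admit laws outside every domain of attraction. In the following examples $k\ge1$, $\delta>0$ is small, and the remaining mass is placed at $0$ and $1$.

If $d>2\alpha$ and $\Pp(\xi=2^k)=\delta2^{-kq_1}$, then $G(v)\asymp v^{q_1}$. Hence (C) holds with $F_T\asymp(T\log T)^{1/q_1}$.

If $\Pp(\xi=2^k)=\delta k^{-2}2^{-kq_0}$, then $G(v)\asymp v^{q_0}/\log^2(1/v)$ and (P) holds. By Theorem \ref{T2}, (P) excludes (C). So for this law the equilibrium system has a fluctuation limit and the Poisson system has none.
\end{rem}

\begin{rem}
We compare the theorems with earlier work, which gives sufficient conditions.

Binary branching is treated in \cite{BGT2,BGT3} and finite variance laws in \cite{M1,M2}. For $d\ge2\alpha$, functional convergence in \cite{M2} requires a fourth moment, and it is asked there whether this is needed. It is not.

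The infinite variance law $F(s)=s+(1-s)^{1+\beta}/(1+\beta)$ is treated in \cite{BGT4,BGT5,M3}. Tightness in the $M_1$ topology is left open in \cite{BGT5}; we obtain it for nonnegative test functions.

Other initial states have been considered for binary branching. They are quasi-homogeneous, with $d=1$, in \cite{BGT6}, where conditioning on the initial state is also used. They are infinitely divisible, with $\alpha<d<2\alpha$, in \cite{M4}. Apart from the norming, $Y_T$ does not involve the branching law. So Theorem \ref{T3}(a) transfers convergence from binary branching to every finite variance law, an extension conjectured in \cite{M4}. For related models see \cite{BZ,DGW,I}.

We do not classify limits with $F_T$ of order $T$; see \cite{Ta} for such a limit. For $d\le\alpha$ the Poisson system never has a fluctuation limit, by Step 1 of Section \ref{nec}.
\end{rem}

\section{Proofs}

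Constants $C$ do not depend on $T$, and estimates are meant for large $T$. We use Potter's bounds and Karamata's theorem \cite[Theorems 1.5.6 and 1.5.11]{RV}. We also use the following consequence of \cite[Theorem 1.10.3]{RV}.
\begin{itemize}
\item[(R)] Let $g>0$ be monotone, $\delta_T\to0$ and $\beta>0$. If $T^\beta g(\theta\delta_T)\to\psi(\theta)\in(0,\infty)$ for all $\theta>0$, then $g\in RV_q$ for some $q$, and $\psi(\theta)=\psi(1)\theta^q$.
\end{itemize}

\begin{fact}\label{G}
For $\theta,v>0$ we have $G(v)>0$ and
\begin{gather*}
\min(\theta,\theta^2)G(v)\le G(\theta v)\le\max(\theta,\theta^2)G(v),\\
G'(\theta v)\le\max(1,\theta)G'(v),\qquad G(v)\le vG'(v)\le2G(v).
\end{gather*}
The first line also holds for $J$, and $G\le(\gamma-1)J$.
\end{fact}
\begin{proof}
On $(0,1)$ the function $G''(v)=VF''(1-v)$ is positive and nonincreasing, and it vanishes for $v>1$. So $G'$ is concave and nondecreasing, with $G(0)=G'(0)=0$. This gives the bounds for $G$, and \eqref{J} gives those for $J$.
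\end{proof}

Let $\phi(x)=(1+|x|)^{-d-1}$. A \emph{test function} is a continuous $\varphi$ with $|\varphi|\le C\phi$. This class contains $\mathcal S(\R^d)$ and is closed under taking positive parts. It therefore suffices to consider $\varphi\ge0$. We put $\varphi^T(y)=T^\gamma\varphi(T^{1/\alpha}y)$. Splitting the convolution at $|y|=|x|/2$ and using $p_t\le Ct^{-\gamma}$, we get the standard estimates (cf.\ \cite[Lemma 5.3]{I})
\begin{equation}\label{pot}
\begin{gathered}
U\varphi(x)\le C(1+|x|)^{\alpha-d},\qquad 0\le U\varphi-U_t\varphi\le Ct^{1-\gamma},\\
|x|^{d-\alpha}U\varphi(x)\to\kappa\ip\lambda\varphi\quad\text{as }|x|\to\infty.
\end{gathered}
\end{equation}

Call $g\ge0$ \emph{regular} if it is radial, nonincreasing in $|x|$, and $g(x)\le Kg(y)$ whenever $|x-y|\le1$. The function $\phi$ is regular. Regularity is preserved by $\T_s$, time integrals, sums, products, truncation from above, and composition with $G$ or $G'$. For all regular functions used below, $K$ depends only on $d$.

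\begin{fact}\label{mu}
Let $\mu$ have density one. Then $\ip{\mu\T_s}g\le C\ip\lambda g$ for all $s\ge0$ and all regular $g$. For $\eta,\tau,L>0$, the density $\mu*p_s(x)$ of $\mu\T_s$ tends to $1$ as $T\to\infty$, uniformly in $\eta T\le s\le\tau T$ and $|x|\le LT^{1/\alpha}$.
\end{fact}
\begin{proof}
We have $\mu(B_R)\le C(1+R^d)$. Integrating over the level sets of a regular $g$ gives $\ip\mu g\le C(g(0)+\ip\lambda g)\le C\ip\lambda g$. Apply this to $\T_sg$.

Next, $\mu*p_{Ts}(T^{1/\alpha}y)=\ip{\mu_T}{p_s(y-\cdot)}$, where $\mu_T=T^{-\gamma}\mu(T^{1/\alpha}\cdot)\to\lambda$ vaguely. For $\eta\le s\le\tau$ and $|y|\le L$, the functions $p_s(y-\cdot)$ are equicontinuous and bounded by $C(1+|\cdot|)^{-d-\alpha}$. Since $\mu_T(B_R)\le C(1+R^d)$, the convergence is uniform.
\end{proof}

Let $\Psi(r,x)$ be a finite sum of terms $\one_I(r)\varphi(x)$, with intervals $I\subset[0,\tau]$ and test functions $\varphi\ge0$. Put $\Psi_T(r)=\Psi(r/T)/F_T$ and
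\[
\Lambda_T(\Psi)=\log\E\exp\Big\{-\int_0^\infty\ip{N_r-\E N_r}{\Psi_T(r)}\,dr\Big\}.
\]
For
\begin{equation}\label{Psi}
\Psi(r)=\sum_i\one_{[0,t_i]}(r)\varphi_i
\end{equation}
this is the logarithm of $\E\exp\{-\sum_i\ip{X_T(t_i)}{\varphi_i}\}$. For $s\in\R$ define
\begin{align*}
v(s,x)&=1-\E\exp\Big\{-\int_s^\infty\ip{N^x_{r-s}}{\Psi_T(r)}\,dr\Big\},&w&=\Psi_Tv+G(v),\\
n(s,x)&=\int_s^\infty\T_{r-s}\Psi_T(r)(x)\,dr,&\bar w&=\Psi_Tn+G(n).
\end{align*}

\begin{lem}\label{lap}
We have $0\le v\le n$ and
\begin{equation}\label{nv}
n(s)-v(s)=\int_s^\infty\T_{r-s}w(r)\,dr.
\end{equation}
For the Poisson, deterministic and equilibrium initial states, $\Lambda_T(\Psi)$ equals respectively
\[
\int_0^\infty\ip\lambda{w(s)}\,ds,\qquad
\int_0^\infty\ip{\mu\T_s}{w(s)}\,ds+R_T,\qquad
\int_{-\infty}^\infty\ip\lambda{w(s)}\,ds,
\]
where $R_T=\ip\mu{v(0)+\log(1-v(0))}\le0$.
\end{lem}
\begin{proof}
Conditioning on the first branching and applying the Feynman--Kac formula gives
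\[
v(s)=\int_s^\infty\T_{r-s}\big[\Psi_T(r)(1-v(r))-G(v(r))\big]\,dr.
\]
This is \cite[Lemma 3.4]{M1}, whose derivation does not use the second moment. It is the same as \eqref{nv}.

Given $N_0$, the conditional Laplace transform of the uncentered integral is $e^{-\ip{N_0}g}$, where $g=-\log(1-v(0))$. By Jensen's inequality $g\le n(0)$, so $g$ is integrable. The first two formulas now follow from \eqref{nv}. For the third use \eqref{eq}, together with $v^g_l=v(-l)$ and $\ip\lambda{n(-l)}=\ip\lambda{n(0)}$.
\end{proof}

Call a norming \emph{admissible} if $F_T=o(T)$ and $b_T(1)$ is bounded. Put
\[
\bar n=U_{\tau T}\phi/F_T,\qquad g_T=\phi\bar n/F_T+G(\bar n).
\]
Both functions are regular. For $0\le s\le\tau T$ we have $n(s)\le C\bar n$ and $w(s)\le\bar w(s)\le Cg_T$.

\begin{fact}\label{adm}
For every norming, $a_T(1)+c_T(1)\le Cb_T(1)$. If $G(v)=o(v^{q_0})$ and $b_T(1)$ is bounded away from zero, then $F_T=o(T)$. For an admissible norming, $T/F_T^2$ is bounded, $\|\bar n\|_\infty+\|\bar n\|_2\to0$, and
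\begin{equation}\label{gT}
T\ip\lambda{g_T}\le C,\qquad\lim_{L\to\infty}\limsup_{T\to\infty}T\int_{|x|>LT^{1/\alpha}}g_T\,dx=0.
\end{equation}
\end{fact}
\begin{proof}
The first claim follows from Fact \ref{G}. For the second, $b_T(1)$ is decreasing in $F_T$, and for $F_T=\eta T$ with fixed $\eta>0$,
\[
b_T(1)=o(1)\,T^{1-q_0}\int_{|x|<T^{1/\alpha}}|x|^{(\alpha-d)q_0}\,dx=o(1).
\]

Now let the norming be admissible. As $a_T(1)$ is bounded, $F_T\to\infty$ and $G(1)T/F_T^2\le a_T(1)\le C$. By \eqref{pot}, $\bar n\le C/F_T$, and for every $L>1$,
\[
\|\bar n\|_2^2\le CL^dF_T^{-2}+CL^{\alpha-d}TF_T^{-2}.
\]
So both norms tend to zero.

The term $\phi\bar n/F_T\le C\phi/T$ satisfies \eqref{gT}. By \eqref{pot}, the integral of $TG(\bar n)$ over $|x|\le T^{1/\alpha}$ is at most $C(a_T(1)+b_T(1))$. Outside this ball $\bar n\le C\eps_T$, so $G(\bar n)\le C\bar nG(\eps_T)/\eps_T$. For $L\ge1$ this gives
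\[
T\int_{|x|>LT^{1/\alpha}}G(\bar n)\,dx\le Cc_T(1)\int_{|y|>L}u_\tau*\phi^T(y)\,dy,
\]
and \eqref{gT} follows.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Write $\bar\Lambda_T(\Psi)=\int_0^\infty\ip\lambda{\bar w(s)}\,ds$. For an admissible norming it is bounded in $T$, by \eqref{gT}.

\subsubsection{Tightness}

\begin{lem}\label{tight}
Let the norming be admissible and $\varphi\ge0$. Suppose that the finite-dimensional distributions of $x_T=\ip{X_T}\varphi$ converge to those of a process $x$. If $x$ is continuous, then $x_T\Rightarrow x$ in $C([0,\tau],\R)$. If $x$ is a L\'evy process, then $x_T\Rightarrow x$ in the $M_1$ topology.
\end{lem}
\begin{proof}
The functional $\bar\Lambda_T$ is superadditive, because $G$ is convex and $G(0)=0$. It does not decrease when $\Psi$ is shifted to later times. Let $I\subset[0,\tau]$ have length $\delta\le1$. Adding $\lfloor1/\delta\rfloor$ consecutive translates of $I$ gives
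\[
\lfloor1/\delta\rfloor\,\bar\Lambda_T(\one_I\phi)\le\bar\Lambda_T(\one_{[0,\tau+1]}\phi)\le C.
\]
By Lemma \ref{lap} and Facts \ref{G} and \ref{mu}, for all $\theta\ge1$,
\begin{equation}\label{incr}
\Lambda_T(\theta\one_I\varphi)\le C\theta^2\bar\Lambda_T(\one_I\phi)\le C\theta^2\delta.
\end{equation}

Let $I$ be a dyadic subinterval of $[0,\tau]$ of generation $k$, and take $\theta=2^{k/2}$. By Markov's inequality, the increment of $x_T$ over $I$ is below $-2^{-k/4}$ with probability at most $\exp(C-2^{k/4})$. So, outside an event of probability at most $\sum_{k\ge m}2^k\exp(C-2^{k/4})$, this happens for no dyadic interval of generation $k\ge m$.

An interval with dyadic endpoints and length at most $\tau2^{-m}$ is a union of such intervals, at most two from each generation. Since $x_T$ is continuous, the downward modulus
\[
\omega_T(\delta)=\sup\{x_T(s)-x_T(t):0\le s\le t\le\min(s+\delta,\tau)\}
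\]
therefore satisfies
\begin{equation}\label{down}
\lim_{\delta\downarrow0}\limsup_{T\to\infty}\Pp(\omega_T(\delta)>\eta)=0\qquad\text{for all }\eta>0.
\end{equation}

The oscillation of $x_T$ on $[t,t+\delta]$ is at most $|x_T(t+\delta)-x_T(t)|+2\omega_T(\delta)$. If $x$ is continuous, apply this on a grid of mesh $\delta$. The largest increment over the grid converges in law to that of $x$, which tends to zero with $\delta$. This proves tightness in $C([0,\tau],\R)$.

If $x$ is a L\'evy process, the same bound controls the oscillations on $[0,\delta]$ and $[\tau-\delta,\tau]$. Moreover, for $t_1\le t\le t_2\le t_1+\delta$, the distance from $x_T(t)$ to the segment joining $x_T(t_1)$ and $x_T(t_2)$ is at most $\omega_T(\delta)$. By \eqref{down}, these quantities are small in probability, uniformly in $t_1,t,t_2$. Together with convergence of finite-dimensional distributions, this is Skorokhod's criterion for $M_1$ convergence (see \cite[Section 12.12]{W}).
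\end{proof}

By Mitoma's theorem \cite{Mi}, convergence in $C([0,\tau],\mathcal S'(\R^d))$ follows from convergence of finite-dimensional distributions and tightness of each $\ip{X_T}\varphi$. It thus remains to study finite-dimensional distributions. From now on $\Psi$ has the form \eqref{Psi}.

\subsubsection{The Laplace functional}

\begin{lem}\label{lin}
For an admissible norming and either initial state of Theorem \ref{T1}, $\Lambda_T(\Psi)-\bar\Lambda_T(\Psi)\to0$.
\end{lem}
\begin{proof}
Consider first the Poisson field. Let $h_T=\phi/F_T+G'(\bar n)$, which is regular. By convexity, $0\le\bar w-w\le Ch_T(n-v)$ for $s\ge0$. By \eqref{nv} and the symmetry of $\T_t$,
\[
0\le\bar\Lambda_T-\Lambda_T\le C\int_0^{\tau T}\ip\lambda{w(r)\,U_{\tau T}h_T}\,dr\le C\|U_{\tau T}h_T\|_\infty.
\]
The function $U_{\tau T}h_T$ is largest at $0$, and regularity gives $h_T\le C\phi*h_T$. Since $\bar nh_T\le2g_T$,
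\[
\|U_{\tau T}h_T\|_\infty=\ip\lambda{u_{\tau T}h_T}\le CF_T\ip\lambda{\bar nh_T}\le CF_T\ip\lambda{g_T}\le CF_T/T\to0.
\]

For a deterministic $\mu$ we have $|R_T|\le C\ip\mu{\bar n^2}\le C\|\bar n\|_2^2\to0$. It remains to show that $\int_0^{\tau T}\ip{\mu\T_s-\lambda}{w(s)}\,ds\to0$. Put $R=LT^{1/\alpha}$.

The region $s\ge\eta T$, $|x|\le R$ contributes $o(1)$, and the region $s<\eta T$ contributes at most $C\eta$, by Fact \ref{mu} and \eqref{gT}. On $|x|>R$, bound $w$ by a multiple of the regular function $\min(g_T,g_T(R))$. The integral of this function is at most $C\int_{|x|>R/2}g_T$. By Fact \ref{mu} and \eqref{gT}, this region is negligible as $L\to\infty$. Now let $\eta\to0$.
\end{proof}

Put
\[
\chi(s)=\ip\lambda{\Psi(s)},\qquad f(s,y)=\sum_i\ip\lambda{\varphi_i}\,k_{t_i}(s,y).
\]
Let $b_{T,L}(\theta)$ be defined like $b_T(\theta)$, but with the integral taken over $L<|x|<T^{1/\alpha}/L$. Then
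\begin{equation}\label{bTL}
b_{T,L}(1)=\int_{L<|x|<T^{1/\alpha}/L}a_T(|x|^{\alpha-d})\,dx=\int_{LT^{-1/\alpha}<|y|<1/L}c_T(|y|^{\alpha-d})\,dy.
\end{equation}

\begin{lem}\label{points}
Let the norming be admissible. Every sequence $T\to\infty$ has a subsequence along which the limits
\[
\sigma=\lim T/F_T^2,\quad a=\lim a_T,\quad c=\lim c_T,\quad b=\lim_{L\to\infty}\lim_Tb_{T,L}(1)
\]
exist, where $L$ runs through the integers. Along this subsequence $\Lambda_T(\Psi)\to\Lambda(\Psi)$ for all $\Psi$, where
\begin{equation}\label{Lam}
\begin{split}
\Lambda(\Psi)={}&\int_0^\infty\!\!\int\big[\sigma\,\Psi(s)\,U\Psi(s)+a(U\Psi(s))\big]\,dx\,ds\\
&+b\int_0^\infty(\kappa\chi(s))^{q_1}\,ds+\int_0^\infty\!\!\int c(f(s,y))\,dy\,ds.
\end{split}
\end{equation}
Moreover $b=0$ if $q_1>2$, and
\begin{equation}\label{blim}
b_T(1)\to\int_{|x|>1}a(|x|^{\alpha-d})\,dx+b+\int_{|y|<1}c(|y|^{\alpha-d})\,dy.
\end{equation}
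\end{lem}
\begin{proof}
By Facts \ref{G} and \ref{adm}, $a_T$ and $c_T$ are uniformly Lipschitz on bounded sets. Also $b_{T,L}(1)$ is bounded and nonincreasing in $L$. A diagonal argument gives the subsequence, with $a_T$ and $c_T$ converging locally uniformly.

Splitting the integral $b_T(1)$ at $|x|=L$ and $|x|=T^{1/\alpha}/L$ gives \eqref{blim}. If $q_1>2$, then $b_{T,L}(1)\le c_T(1)\int_{|y|<1/L}|y|^{2(\alpha-d)}dy$, which tends to zero as $L\to\infty$. So $b=0$.

By Lemma \ref{lin} it suffices to find the limit of $\bar\Lambda_T$. For $s\ge0$ outside $\{t_i\}$,
\[
F_Tn(Ts)=\sum_iU_{T(t_i-s)}\varphi_i\to U\Psi(s)
\]
boundedly. This gives the term with $\sigma$. We split the remaining part, $T\int_0^\tau\!\int G(n(Ts,x))\,dx\,ds$, into three regions. In each we let $T\to\infty$ and then $L\to\infty$.

\emph{The region $|x|\le L$.} The integrand is $a_T(F_Tn(Ts,x))$. Dominated convergence and then monotone convergence give the term with $a$.

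\emph{The region $L<|x|<T^{1/\alpha}/L$.} Here $T^{1-\gamma}\le L^{\alpha-d}|x|^{\alpha-d}$. By \eqref{pot}, the quantity $|x|^{d-\alpha}F_Tn(Ts,x)$ is bounded. For $s\notin\{t_i\}$ it differs from $\kappa\chi(s)$ by at most some $\delta_s(L)$, which does not depend on $T$ and tends to zero as $L\to\infty$. So the integral in $x$ lies between $b_{T,L}((\kappa\chi(s)-\delta_s(L))^+)$ and $b_{T,L}(\kappa\chi(s)+\delta_s(L))$.

The substitution $x=\theta^{1/(d-\alpha)}x'$ shows that $\theta^{-q_1}b_{T,L}(\theta)$ lies between $b_{T,KL}(1)$ and $b_{T,L/K}(1)$, with $K$ depending only on $\theta$. Thus both the upper and the lower iterated limit of $b_{T,L}(\theta)$ equal $b\theta^{q_1}$. Fatou's lemma, applied in both directions, gives the term with $b$.

\emph{The region $|x|\ge T^{1/\alpha}/L$.} By self-similarity, for every $s\in\R$,
\begin{equation}\label{tilde}
\tilde n(s,y):=\eps_T^{-1}n(Ts,T^{1/\alpha}y)=\sum_ik_{t_i}(s,\cdot)*\varphi_i^T(y).
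\end{equation}
So $\tilde n(s)\to f(s)$ in $L^1(dy)$, and the $L^1$ norms are bounded. The contribution of this region is $\int_0^\tau\!\int_{|y|\ge1/L}c_T(\tilde n)\,dy\,ds$. Both $\tilde n$ and $f$ are at most $CL^{d-\alpha}$ there. The Lipschitz bound for $c_T$ lets us replace $\tilde n$ by $f$ and then $c_T$ by $c$. Monotone convergence in $L$ gives the last term.
\end{proof}

By Facts \ref{ident} and \ref{curtiss}, along such a subsequence the finite-dimensional distributions of $X_T$ converge to infinitely divisible laws with Laplace exponent $\Lambda$.

\subsubsection{Convergence proofs}\label{suff}

Assume $G(v)=o(v^{q_0})$. By Fact \ref{adm}, each of the normings in (I), (C), (L) is $o(T)$. We check that $b_T(1)$ is bounded and that all subsequences give the same parameters. Note that $\sigma\le a(1)/G(1)$.

\emph{Case (I).} Here $c_T(\theta)\to\theta^q$, and $F_T=T^{1-\gamma+(1+\gamma)/q+o(1)}\to\infty$. Choose $q<q'<q_1$. Potter's bounds give $c_T(\theta)\le C\theta^{q'}$ for $1\le\theta\le T^{\gamma-1}$. By \eqref{bTL}, for $L\ge1$,
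\[
b_{T,L}(1)\le C\int_{|y|<1/L}|y|^{(\alpha-d)q'}dy<\infty.
\]
So the norming is admissible and $b=0$. Also $a_T(1)=T^{-\gamma}c_T(T^{\gamma-1})\to0$. Hence $\Lambda(\Psi)=\int_0^\infty\!\int f^q$.

\emph{Case (C).} Here $a=c=\sigma=0$, and $b=1$ by \eqref{blim}. In particular $q_1\le2$.

\emph{Case (L).} Here $a_T(\theta)\to\theta^q$. Choose $q_1<q'<q$. Then $a_T(\theta)\le C\theta^{q'}$ for $\theta\le1$, and so
\[
b_{T,L}(1)\le C\int_{|x|>L}|x|^{(\alpha-d)q'}dx<\infty.
\]
The norming is admissible and $b=0$. Also $c_T(1)=T^\gamma a_T(T^{1-\gamma})\to0$, and $T/F_T^2=F_T^{-2}/G(1/F_T)\to2/(VM)$.

In each case $\Lambda$ is the exponent of the process $X$ in the theorem. Lemma \ref{tight} and Fact \ref{cont} give the functional convergence.

We shall also need that $F_T$ is regularly varying at infinity. Indeed, $X_{\theta T}(1)=(F_T/F_{\theta T})X_T(\theta)$ and $X$ is self-similar. So $F_{\theta T}/F_T$ converges to $\theta$ raised to the self-similarity index. In the three cases this index is $1-\gamma+(1+\gamma)/q$, $1/q_1$ and $1/q$, and it lies in $(0,1]$.

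\subsubsection{Necessity}\label{nec}

Suppose that there is a fluctuation limit, with norming $F_T$. Fix $\varphi\in\mathcal S(\R^d)$ with $\varphi\ge0$ and $\ip\lambda\varphi=1$.

\emph{Step 1: $G(v)=o(v^{q_0})$.} In this step use the norming $T$ and $\Psi=\one_{[0,1]}\varphi$. Then $\ip{X_T(1)}\varphi$ tends to zero in probability and is bounded below by a constant. So $\Lambda_T(\Psi)\to0$. In the deterministic case $|R_T|\le C\|\bar n\|_2^2\le C/T$. Writing $m_s=\E N_s$, we obtain in both cases
\[
\delta_T:=\int_0^T\ip{m_s}{w(s)}\,ds\to0.
\]
By \eqref{nv}, $\ip{m_s}{n(s)-v(s)}\le\delta_T$ for $s\ge0$.

Let $T/4\le s\le T/2$ and $B=B_{T^{1/\alpha}}$. The density of $m_s$ is at least $1/2$ on $B$, and $\int_Bn(s)\ge1/C$ by \eqref{tilde}. Hence $\int_Bv(s)\ge1/(2C)$ for large $T$. By Jensen's inequality,
\[
T^{1+\gamma}G(T^{-\gamma})\le C\int_{T/4}^{T/2}\!\!\int_BG(v)\,dx\,ds\le C\delta_T\to0,
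\]
which is the claim. For the Poisson field this argument does not use $d>\alpha$. Since $G(v)\ge G(1)v^2$ on $[0,1]$, it excludes a fluctuation limit when $d\le\alpha$.

\emph{Step 2: the order of the norming.} Let $F^0_T$ be defined by $b_T(1)=1$. It is admissible by Step 1 and Fact \ref{adm}. With this norming, every sequence has a subsequence along which the finite-dimensional distributions converge. By \eqref{blim}, the parameters $a,b,c$ do not all vanish. So $\Lambda(\one_{[0,1]}\varphi)>0$, and no subsequential limit is zero.

The norming $F_T$ also gives a finite nonzero limit. Therefore $F_T/F_T^0$ is bounded away from zero and infinity. In particular $F_T$ is admissible.

\emph{Step 3: regular variation.} Apply Lemma \ref{points} with the norming $F_T$. All subsequences give the same limit law. By Fact \ref{ident} they give the same $a$ and $c$. Thus $a_T\to a$ and $c_T\to c$ as $T\to\infty$. By Fact \ref{G}, each of $a,c$ is either identically zero or positive on $(0,\infty)$.

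If $c\ne0$, then (R) shows that $G\in RV_q$ and $c(\theta)=c(1)\theta^q$. Step 1 gives $q\ge q_0$, and finiteness of \eqref{blim} gives $q<q_1$. This is (I).

If $a\ne0$, then in the same way $G\in RV_q$, and \eqref{blim} gives $q>q_1$. This is (L).

If $a=c=0$, then $a_T(1)+c_T(1)\to0$ also for the comparable norming $F_T^0$. This is (C). The proof of Theorem \ref{T1} is complete.

\subsection{Proof of Theorem \ref{T2}}

Since $J<\infty$, \eqref{J} gives $J(v)=o(v^{q_0})$. Hence also $G(v)=o(v^{q_0})$. In this section an admissible norming must in addition have $j_T(1)$ bounded.

By Lemma \ref{lap}, $\Lambda_T$ is the Poisson exponent plus $D_T=\int_{-\infty}^0\ip\lambda{G(v(s))}\,ds$. With the notation \eqref{tilde},
\[
D_T\le\bar D_T:=\int_{-\infty}^0\ip\lambda{G(n(s))}\,ds=\int_0^\infty\!\!\int c_T(\tilde n(-l,y))\,dy\,dl.
\]

\subsubsection{Tightness}

Let the norming be admissible, and put $m=\sum_it_i\ip\lambda{\varphi_i}$. For $l>0$ we have $\|\tilde n(-l)\|_1=m$ and $\|\tilde n(-l)\|_\infty\le Cl^{-\gamma}$. By \eqref{J} and Fact \ref{G}, for $\eta,\theta>0$,
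\begin{equation}\label{past}
\int_\eta^\infty l^\gamma c_T(\theta l^{-\gamma})\,dl=\eta^{1+\gamma}j_T(\theta\eta^{-\gamma}),\qquad
\int_\eta^\infty c_T'(Cl^{-\gamma})\,dl\le C_\eta.
\end{equation}
So the part $l\ge\eta$ of $\bar D_T$ is at most $mC_\eta$. Since $n(-s)=\T_sn(0)$, Jensen's inequality bounds the part $l\le\eta$ by
\begin{equation}\label{near}
\eta T\ip\lambda{G(n(0))}\le C\eta.
\end{equation}
Thus $\bar D_T$ is bounded. The functional $\bar\Lambda_T+\bar D_T$ is superadditive and invariant under time shifts. Hence \eqref{incr} and Lemma \ref{tight} hold in equilibrium, with the same proof.

\subsubsection{Limit of $D_T$}

Rescale $v$ to $\tilde v$ as in \eqref{tilde}. By \eqref{nv}, $\|n(s)-v(s)\|_1\le\bar\Lambda_T+\bar D_T\le C$ for all $s$. Therefore $\|\tilde n(-l)-\tilde v(-l)\|_1\le CF_T/T$. By convexity, \eqref{past} and \eqref{near},
\[
0\le\bar D_T-D_T\le C\eta+C_\eta F_T/T.
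\]
So $\bar D_T-D_T\to0$.

In Lemma \ref{points}, pass to a further subsequence along which $j_T\to j$ locally uniformly. By \eqref{J}, $\theta^{-q_0}j_T(\theta)$ is nondecreasing. Hence $j_0=\lim_{\theta\downarrow0}\theta^{-q_0}j(\theta)$ exists. We claim that
\begin{equation}\label{Dlim}
\bar D_T\to\int_{-\infty}^0\int c(f(s,y))\,dy\,ds+j_0\|p_1\|_{q_0}^{q_0}\,m^{q_0}.
\end{equation}

The part $l\le\eta$ is covered by \eqref{near}. The part $\eta\le l\le L$ converges to $\int_\eta^L\!\int c(f(-l,y))\,dy\,dl$, as in the third region of Lemma \ref{points}.

For the part $l\ge L$, scaling gives
\[
\|\tilde n(-l)-mp_l\|_1\le\sum_i\int_0^{t_i}\big\|p_{1+r/l}*\varphi_i^{Tl}-\ip\lambda{\varphi_i}p_1\big\|_1\,dr.
\]
This tends to zero as $l\to\infty$, uniformly in $T\ge1$. By the second bound in \eqref{past}, we may replace $\tilde n(-l)$ by $mp_l$, with an error which vanishes as $L\to\infty$, uniformly in $T$. By the identity in \eqref{past},
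\[
\int_L^\infty\!\!\int c_T(mp_l(y))\,dy\,dl=\int L^{1+\gamma}j_T\big(mp_1(y)L^{-\gamma}\big)\,dy.
\]
Since $\gamma q_0=1+\gamma$, the integrand is at most $Cp_1^{q_0}$. Letting $T\to\infty$ and then $L\to\infty$ gives the last term of \eqref{Dlim}. This proves the claim.

Splitting the integral for $j_T(\theta)$ at $l=L$ gives in the same way
\begin{equation}\label{jlim}
j(\theta)=\int_1^\infty l^\gamma c(\theta l^{-\gamma})\,dl+j_0\theta^{q_0}.
\end{equation}
The limit exponent in equilibrium is the sum of \eqref{Lam} and \eqref{Dlim}.

\subsubsection{Putting the results together}

\emph{Sufficiency.} If $G\in RV_q$ with $q>q_0$, Karamata's theorem shows that $J/G$ has a finite positive limit at $0$. In case (I) this gives $j(\theta)=j(1)\theta^q$, so $j_0=0$ and the limit is $\lambda\bar\zeta_q$. In case (L) it gives $j_T(1)\to0$, so the limit is that of Theorem \ref{T1}.

In case (C) we again show that $j_T(1)\to0$. By Section \ref{suff}, $\eps_T$ is regularly varying with index $1-\gamma-1/q_1=-(\gamma-1/\gamma)$. Choose $\delta>0$ with $(1+\delta)(\gamma-1/\gamma)<\gamma$. Potter's bounds give $\eps_Tl^{-\gamma}\le C\eps_{Tl^{1+\delta}}$ for $l\ge1$. Hence
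\[
j_T(1)\le C\sup_{T'\ge T}c_{T'}(1)\int_1^\infty l^{\gamma-(1+\delta)(1+\gamma)}\,dl\to0.
\]

In case (P), $F_T=o(T)$ because $J(v)=o(v^{q_0})$, and $j_T(\theta)\to\theta^{q_0}$. Since $c_T\le Cj_T$, the argument of case (I) in Section \ref{suff} applies, with Potter's bounds for $J$. It shows that the norming is admissible and that $a=b=\sigma=0$. Now $j_0=1$, and \eqref{jlim} gives $c=0$. The exponent is $(\|p_1\|_{q_0}m)^{q_0}$, as required.

In all cases Lemma \ref{tight} gives the functional convergence.

\emph{Necessity.} Define $F_T^0$ by $b_T(1)+j_T(1)=1$. For the norming $\eta T$ both terms tend to zero, so $F_T^0=o(T)$. By \eqref{blim} and \eqref{jlim}, the parameters $a,b,c,j_0$ do not all vanish. As in Steps 2 and 3 of Section \ref{nec}, a norming which gives a fluctuation limit is comparable to $F_T^0$. Its parameters do not depend on the subsequence.

If $a\ne0$ we get (L). If $c\ne0$ we get (I), and finiteness of \eqref{jlim} gives $q>q_0$. Let $a=c=0$. If $j_0>0$, then $j_T(\theta)\to j_0\theta^{q_0}$, and (R) gives (P). If $j_0=0$, then $j_T(1)\to0$ and $b_T(1)$ is bounded away from zero. The norming is then comparable to that of (C), and (C) holds. This proves Theorem \ref{T2}.

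\subsection{Proof of Theorem \ref{T3}}

(a) Write $X_T=Z_T+Y_T$, where $Z_T(t)=F_T^{-1}\int_0^{Tt}(N_s-\nu\T_s)\,ds$. For almost every realization of $\nu$, Theorem \ref{T1} applies to the conditional law of $Z_T$. Let $\ell(X)$ be a finite linear combination of variables $\ip{X(t)}\varphi$. Since $Y_T$ is a function of $\nu$, dominated convergence gives
\[
\E e^{i\ell(X_T)}=\E\big[e^{i\ell(Y_T)}\,\E(e^{i\ell(Z_T)}\mid\nu)\big]=\E e^{i\ell(Y_T)}\,\E e^{i\ell(X)}+o(1).
\]
The last factor does not vanish, because $X$ is infinitely divisible. L\'evy's continuity theorem gives the equivalence and the form of the limit.

If $X$ is continuous, then $\ip{Z_T}\varphi$ converges in $C([0,\tau],\R)$, conditionally and hence unconditionally. So $\ip{X_T}\varphi$ is tight if and only if $\ip{Y_T}\varphi$ is. Mitoma's theorem completes the proof of (a).

(b) Let $\omega(r)=\E|\nu(B_r)/\lambda(B_r)-1|$, which is at most $2$. By \eqref{disc}, $\omega(s^{1/\alpha})=o(F_s/s)$. In particular $\omega(r)\to0$. The ergodic theorem gives $\nu$ an almost sure density, which must then equal one. By Karamata's theorem,
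\[
\Omega(t):=\int_0^t\omega(s^{1/\alpha})\,ds=o(F_t).
\]

As $p_1$ is radial and nonincreasing, $p_1=\int\lambda(B_r)^{-1}\one_{B_r}\,\pi(dr)$ for a probability measure $\pi$. For $-d<\delta<\alpha$ we have $\int r^\delta\pi(dr)=(1+\delta/d)\int|x|^\delta p_1\,dx<\infty$. By stationarity, $\E|\nu*p_s(x)-1|\le\int\omega(s^{1/\alpha}r)\,\pi(dr)$ for every $x$. Therefore
\[
\E\sup_{t\le\tau}|\ip{Y_T(t)}\varphi|\le\|\varphi\|_1\int\frac{\Omega(\tau Tr^\alpha)}{F_T}\,r^{-\alpha}\,\pi(dr).
\]
The fraction tends to zero for each $r$. It is at most $C\max(1,r^{3\alpha/2})$, by monotonicity of $\Omega$ and Potter's bounds. So the integral tends to zero. Thus $\ip{Y_T}\varphi\to0$ uniformly in probability, and $X_T$ converges in the same modes as $Z_T$.

\section{Appendix}

We collect here three facts used above. In the first, $\Lambda$ is either \eqref{Lam}, with $j_0=0$, or the sum of \eqref{Lam} and \eqref{Dlim}. Integrals in $s$ involving $c$ run over $(0,\infty)$ or $\R$ accordingly.

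\begin{fact}\label{ident}
The functional $\Lambda$ is the Laplace exponent of an infinitely divisible family $\ip{X(t)}\varphi$. The law of this family, restricted to $\varphi\in\mathcal S(\R^d)$, determines $a$, $b$, $c$ and $j_0$.
\end{fact}
\begin{proof}
On $(0,1)$ we have $(-1)^kG^{(k)}\ge0$ for all $k\ge2$. The corresponding inequalities for finite differences survive rescaling and pointwise limits. So $a''$ and $c''$ are completely monotone on $(0,\infty)$. By Bernstein's theorem, for $\psi=a$ and $\psi=c$,
\[
\psi(\theta)=\psi_1\theta+\psi_2\theta^2+\int_0^\infty(e^{-\theta y}-1+\theta y)\,\Pi_\psi(dy),\qquad\psi_1,\psi_2\ge0.
\]
The powers $\theta^{q_0}$ and, when $q_1\le2$, $\theta^{q_1}$ have this form too. Recall that $b=0$ when $q_1>2$. Substituting into $\Lambda$, which is finite, gives a L\'evy--Khintchine formula. Its L\'evy measure $Q$ lives on functions $z(t,\varphi)$ and is the sum of four parts:
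\begin{enumerate}
\item the image of $ds\,dx\,\Pi_a(dy)$, $s>0$, under $z=y\one_{\{s\le t\}}U\varphi(x)$;
\item the image of $ds\,dx\,\Pi_c(dy)$ under $z=y\,k_t(s,x)\ip\lambda\varphi$;
\item a part coming from $b$, carried by the functions $y\one_{\{s\le t\}}\ip\lambda\varphi$;
\item a part coming from $j_0$, carried by the functions $yt\ip\lambda\varphi$.
\end{enumerate}

Fix $\varphi\in\mathcal S(\R^d)$ with $\varphi\ge0$ and $\ip\lambda\varphi=1$. Let $\varphi_l$ be its translate by $l$ times a fixed unit vector. Consider the countably many coordinates $z(i,\varphi_l)$, with integers $i\ge1$ and $l\ge0$. By uniqueness in the L\'evy--Khintchine formula, the law determines the finite-dimensional marginals of the finite measure $\min(z(1,\varphi)^2,1)\,Q(dz)$. It therefore determines $Q$ on $\{z(1,\varphi)>0\}$ in these coordinates. On this set put
\[
y_a=\lim_{l\to\infty}\frac{l^{d-\alpha}z(1,\varphi_l)}\kappa,\qquad
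y_c=\lim_{i\to\infty}\frac{i^\gamma\big(z(i+1,\varphi)-z(i,\varphi)\big)}{p_1(0)}.
\]
For the four parts, $(y_a,y_c)$ equals $(y,0)$, $(\infty,y)$, $(\infty,0)$ and $(\infty,\infty)$ respectively. Hence, for $r,\eta>0$,
\begin{align*}
Q\big(r<y_a<\infty,\ z(1,\varphi)\ge\eta y_a\big)&=\Pi_a(r,\infty)\,\big|\{x:U\varphi(x)\ge\eta\}\big|,\\
Q\big(r<y_c<\infty,\ z(1,\varphi)\ge\eta y_c\big)&=\Pi_c(r,\infty)\,\big|\{(s,x):k_1(s,x)\ge\eta\}\big|.
\end{align*}
For small $\eta$ both volumes are positive and finite. So $\Pi_a$ and $\Pi_c$ are determined.

Next consider the linear terms. Since $U\varphi\notin L^1$, finiteness of $\Lambda$ gives $a_1=0$. In equilibrium $\iint k_1=\infty$, so $c_1=0$. Otherwise $c_1$ is determined by $\E\ip{X(1)}\varphi=-c_1\iint k_1$.

Now consider the quadratic terms. We have $U\varphi\in L^2$ only if $d>2\alpha$, and $k_1\in L^2$ only if $d<2\alpha$. So $a_2=0$ unless $d>2\alpha$, and $c_2=0$ unless $d<2\alpha$. From $a_T(\theta)=(T/F_T^2)\,F_T^2G(\theta/F_T)$ we get $\sigma=2a_2/(VM)$, read as $0$ if $M=\infty$. The term with $b$ is Gaussian only if $d=2\alpha$. Thus, for $d\ne2\alpha$, the Gaussian variance of $\ip{X(1)}\varphi$ is a fixed positive multiple of whichever of $a_2,c_2$ can be nonzero.

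This determines $a$, $c$ and $\sigma$. The remaining part of $\Lambda(\theta\one_{[0,1]}\varphi)$ is $b(\kappa\theta)^{q_1}+j_0(\|p_1\|_{q_0}\theta)^{q_0}$, which determines $b$ and $j_0$.
\end{proof}

\begin{fact}\label{curtiss}
Let $A_n,A$ be random vectors in $\R^k$. If $\E e^{-\theta\cdot A_n}\to\E e^{-\theta\cdot A}<\infty$ for all $\theta\in[0,\infty)^k$, then $A_n\Rightarrow A$.
\end{fact}
\begin{proof}
Tilt the laws by $e^{-x_1-\dots-x_k}$ and normalize. The moment generating functions of the tilted laws converge in a neighborhood of $0$, so these laws converge weakly. Removing the tilt gives vague convergence to the law of $A$. This is a probability measure, so the convergence is weak.
\end{proof}

\begin{fact}\label{cont}
The processes $\zeta_q$ and $\bar\zeta_q$ are well defined and have continuous versions.
\end{fact}
\begin{proof}
We have $\|p_r\|_q=Cr^{-\beta}$ with $\beta=\gamma(1-1/q)$. Here $\beta<1$ because $q<q_1$. Also $q\beta\ge1$, with equality only for $q=q_0$. By Minkowski's inequality, for $s<t+\delta$,
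\[
\|k_{t+\delta}(s,\cdot)-k_t(s,\cdot)\|_q\le C\min\big(\delta^{1-\beta},\,\delta|t-s|^{-\beta}\big).
\]
If $q>q_0$, the integral of the $q$-th power over $s\in\R$ is $O(\delta^{1+q(1-\beta)})$. If $q=q_0$, the integral over $s\ge0$ is $O(\delta^q\log(1/\delta))$ as $\delta\to0$, uniformly in $t\le\tau$. In both cases it is finite and $O(\delta^{1+\eta})$ for some $\eta>0$.

So the increments have $r$-th absolute moments $O(\delta^{r(1+\eta)/q})$ for $r<q$. Kolmogorov's criterion applies when $r$ is close to $q$.
\end{proof}

\end{document}
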